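\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
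\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}

\title[Maximal subgroups arising from arbitrary factor maps]
{Maximal and intermediate subgroups of topological full groups
arising from arbitrary factor maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when a factor map between minimal effective ample groupoids with Cantor unit spaces gives a maximal subgroup of the topological full group or of the alternating full group. No assumption is made on the fibers or the isotropy, and the groupoids need not be almost finite or purely infinite. This extends a theorem of Matui on maps with at most two points in each fiber. Besides primeness and a condition on quotient groups, the criterion involves a new condition on isotropy, which can fail already for shifts of finite type. We deduce the criterion from a correspondence between intermediate subgroups and intermediate factors, and the correspondence from a theorem on arbitrary groups of homeomorphisms of the Cantor set. As an application, Thompson's group $V$ is a maximal subgroup of continuum many pairwise nonisomorphic finitely generated simple groups.
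\end{abstract}

\maketitle

\section{Introduction}

A minimal effective ample groupoid over a Cantor set can be recovered from its topological full group \cite{GPS,Ma15}. One may therefore hope to recognize relations between groupoids in the lattice of subgroups, and first of all among the maximal subgroups. Grigorchuk and Vorobets \cite{GV} obtained maximal subgroups from closed sets and clopen partitions. Belk, Bleak, Quick and Skipper \cite{BBQS} obtained maximal subgroups of Thompson's group $V$ from type systems. Matui \cite{Ma26a} asked when a factor map gives a maximal subgroup, and answered the question for two classes of maps whose fibers have at most two points. We answer it for all factor maps between minimal groupoids.

In this paper a groupoid is always second countable, Hausdorff, ample and effective, and its unit space is a Cantor set. We write $\sF(\cG)$ for the topological full group of $\cG$, $\sD(\cG)$ for its commutator subgroup and $\sA(\cG)$ for Nekrashevych's alternating full group \cite{Ne}. A factor map $\pi:\cG\to\cH$ induces an embedding $\pi^*:\sF(\cH)\to\sF(\cG)$ and a homomorphism
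\[
\bar\pi:\sF(\cH)/\sA(\cH)\longrightarrow\sF(\cG)/\sA(\cG).
\]
If both groupoids are minimal and each is almost finite or purely infinite, then $\sA=\sD$ for both, and $\bar\pi$ is the map $H_1(\pi^*)$ on abelianizations. The map $\pi$ is prime if it is not an isomorphism and does not pass through a proper intermediate factor.

Matui's theorem \cite[Theorem A]{Ma26a} concerns these two classes of groupoids. It assumes that $\pi$ is a covering of degree two, or else that $\pi$ is prime and at most two-to-one and $\cH$ is principal. It states that maximality of $\pi^*(\sF(\cH))$ in $\sF(\cG)$ and of $\pi^*(\sD(\cH))$ in $\sD(\cG)$ is then equivalent to surjectivity and injectivity of $H_1(\pi^*)$, respectively. Even skew products by $\Z/3$ are left open there \cite[Remark 3.17]{Ma26a}.

One might expect the same statement for every prime factor map. This is false (Example~\ref{ex:SFT}), and one further condition is needed. For $y\in\cH^{(0)}$, the isotropy group $\cH_y$ acts on the fiber $\pi^{-1}(y)$. We call this fiber \emph{rigid} if $\cH_y$ is trivial, or if $\cH_y$ has order two and the fiber consists of two points exchanged by $\cH_y$. The condition is:
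\begin{itemize}
\item[(R)] $\pi$ has a rigid fiber with more than one point.
\end{itemize}

\begin{maintheorem}\label{intro:max}
Let $\pi:\cG\to\cH$ be a factor map between minimal groupoids.
\begin{enumerate}
\item $\pi^*(\sF(\cH))$ is maximal in $\sF(\cG)$ if and only if $\pi$ is prime, \textup{(R)} holds and $\bar\pi$ is surjective.
\item $\pi^*(\sA(\cH))$ is maximal in $\sA(\cG)$ if and only if $\pi$ is prime, \textup{(R)} holds and $\bar\pi$ is injective.
\end{enumerate}
\end{maintheorem}

Both assertions are cases of Theorem~\ref{thm:max}, which treats all groups between the alternating and the full groups. Units with trivial isotropy always exist. Hence a prime map satisfies (R) whenever $\cH$ is principal, and also whenever no fiber is a singleton. In particular, Matui's conclusion holds for prime coverings of every degree, and for prime maps onto principal groupoids with fibers of any size.

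Theorem~\ref{intro:max} comes from a description of all intermediate subgroups, for which primeness is not needed. For a factor map $\rho:\cG\to\cK$, let $\St(\rho)$ be the group of elements of $\sF(\cG)$ that permute the fibers of $\rho$ in $\cG^{(0)}$.

\begin{maintheorem}\label{intro:intermediate}
Let $\pi:\cG\to\cH$ be a factor map between minimal groupoids, and let $\Gamma$ be a group with $\pi^*(\sA(\cH))\subset\Gamma\subset\sF(\cG)$. There is a unique intermediate factor $\rho:\cG\to\cK$ of $\pi$ such that
\[
\rho^*(\sA(\cK))\subset\Gamma\subset\St(\rho).
\]
If $\cH$ is principal or $\pi$ is a covering map, then $\St(\rho)=\rho^*(\sF(\cK))$.
\end{maintheorem}

This is proved in Theorem~\ref{thm:intermediate} and Lemma~\ref{lem:principal}. It is a counterpart for full groups of Suzuki's correspondence between intermediate extensions and intermediate $C^*$-algebras \cite{Su}. For prime $\pi$ it shows that $\St(\pi)\cap\sA(\cG)$ is always the unique maximal subgroup of $\sA(\cG)$ containing $\pi^*(\sA(\cH))$. Condition (R) decides whether $\St(\pi)$ equals $\pi^*(\sF(\cH))$.

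The proof in \cite{Ma26a} analyzes an element of $\Gamma$ near a two-point fiber. We compare instead the group $\pi^*(\sA(\cH))$ with its conjugates in $\Gamma$. Each of these is the alternating group $\sA(S)$ of a Boolean pseudogroup $S$, that is, of a system of partial homeomorphisms whose domains form a Boolean algebra $\cB(S)$ of clopen sets (Definition~\ref{def:pseudogroup}). The algebra $\cB(S)$ need not separate points, and it changes under conjugation. Our main tool is the following result, in which $\Gamma$ is not required to lie in a given full group.

\begin{maintheorem}\label{intro:general}
Let $S_0$ be a minimal Boolean pseudogroup on a Cantor set $X$, and let $\Gamma\subset\Homeo(X)$ be a group containing $\sA(S_0)$.
\begin{enumerate}
\item There is a largest Boolean pseudogroup $S\supset S_0$ with $\sA(S)\subset\Gamma$.
\item An element $\gamma\in\Gamma$ normalizes $\sA(S)$ if and only if $\gamma(P)\cap Q=\emptyset$ for some nonempty $P,Q\in\cB(S)$.
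\item If $T\supset S_0$ is a Boolean pseudogroup and $\sA(T)$ is a normal subgroup of $\Gamma$, then $T=S$.
\end{enumerate}
\end{maintheorem}

For the pseudogroup $S_0$ of a factor map $\pi:\cG\to\cH$, the condition in (2) holds for every element of $\sF(\cG)$. It holds for every homeomorphism if $\pi$ has a countable fiber. It does not hold in general: Proposition~\ref{prop:free} gives a group $\Gamma$ that is the free product of $\sA(S_0)$ and $\Z$.

We give three applications. A prime factor map with Cantor fibers shows that Thompson's group $V$ is maximal in continuum many pairwise nonisomorphic finitely generated simple groups (Theorem~\ref{thm:V}). For minimal $\Z$ actions and shifts of finite type (SFTs), a prime covering of odd degree always gives a maximal subgroup of the commutator subgroup (Proposition~\ref{prop:odd}). Finally, Theorem~\ref{thm:semidirect} extends the maximality criteria for normalizers in \cite[Theorem B]{Ma26a} from free actions of $\Z/p$ to actions of arbitrary countable groups.

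Besides \cite{Ma26a}, the closest work is Matui's paper \cite{Ma26c}, which proves the corresponding generation theorem for prime minimal subgroupoids of SFT groupoids. Stabilizers of closed sets are treated in \cite{GV,Ma26b}. We take from \cite{Ma26a} the use of invariant Boolean algebras and the device of adding two auxiliary components to a multisection. Intersecting local alternating groups by commutators goes back to \cite{Ne}. Boolean pseudogroups are Boolean inverse monoids of partial homeomorphisms; see \cite{La} for such monoids and \cite{GR} for their alternating groups.

Section~\ref{sec:prelim} fixes notation and introduces Boolean pseudogroups. Theorem~\ref{intro:general} is proved in Section~\ref{sec:overgroups}, and Theorems~\ref{intro:max} and~\ref{intro:intermediate} in Section~\ref{sec:factor}. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:subgroupoid} deals with subgroupoids.

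\section{Preliminaries}\label{sec:prelim}

We recall the facts on groupoids and factor maps that we need, and then set up the pseudogroups in which the proofs take place. Our terminology for groupoids follows \cite[Section 2]{Ma26a}.

\subsection{Ample groupoids and full groups}

A compact open bisection $U\subset\cG$ defines a homeomorphism $\theta_U:=r\circ(s|U)^{-1}$ from $s(U)$ onto $r(U)$. By effectiveness, $\theta_U$ determines $U$. The group $\sF(\cG)$ consists of the maps $\theta_U$ with $s(U)=r(U)=\cG^{(0)}$. The definition of $\sA(\cG)$ is recalled in Section~\ref{subsec:pseudogroup}. In the second countable Hausdorff setting, effectiveness is equivalent to density of the units with trivial isotropy \cite[Proposition 3.6]{Re}. We write $H_*(\cG)$ for groupoid homology and $H_1(\Gamma)$ for the abelianization of a group $\Gamma$.

\begin{theorem}\label{thm:known}
Let $\cG$ and $\cG'$ be minimal groupoids.
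\begin{enumerate}
\item $\sA(\cG)$ is a simple normal subgroup of $\sF(\cG)$ contained in $\sD(\cG)$ \cite[Theorem 4.1]{Ne}.
\item If $\cG$ is almost finite or purely infinite, then $\sA(\cG)=\sD(\cG)$ \cite[Theorem 2.17]{Ma26a}.
\item If $\sD(\cG)\cong\sD(\cG')$, then $\cG\cong\cG'$ \cite[Theorem 3.10]{Ma15}.
\item The SFT groupoid $\cG_B$ of an irreducible non-permutation matrix $B$ is minimal and purely infinite. It has $H_0(\cG_B)=\Coker(I-B^t)$, $H_1(\cG_B)=\Ker(I-B^t)$ and
\[
H_1(\sF(\cG_B))\cong(H_0(\cG_B)\otimes\Z/2)\oplus H_1(\cG_B)
\]
\cite[Theorem 4.14]{Ma12}, \cite[Lemma 6.1, Corollary 6.24]{Ma15}.
\end{enumerate}
\end{theorem}

\subsection{Factor maps}

A factor map $\pi:\cG\to\cH$ is a proper continuous surjective homomorphism that maps $r^{-1}(x)$ bijectively onto $r^{-1}(\pi(x))$ for each unit $x$. Put $X:=\cG^{(0)}$, $Y:=\cH^{(0)}$ and $X_y:=\pi^{-1}(y)\subset X$ for $y\in Y$. The embedding $\pi^*$ is given by $\pi^*(\theta_U)=\theta_{\pi^{-1}(U)}$. We call $\pi$ a covering map if its restriction $X\to Y$ is one.

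For $h\in\cH$ and $x\in X_{s(h)}$, let $h\cdot x$ be the range of the unique lift of $h$ with source $x$. This is an action of $\cH$ on $X$. The map $g\mapsto(\pi(g),s(g))$ is a proper continuous bijection from $\cG$ onto the transformation groupoid $\cH\ltimes X$, and hence an isomorphism.

Let $\cB_\pi$ be the Boolean algebra of clopen subsets of $X$ that are unions of fibers of $\pi$. A Boolean algebra of clopen subsets of $X$ is \emph{invariant} if it contains $\theta_{\pi^{-1}(U)}(P\cap\pi^{-1}(s(U)))$ for each of its members $P$ and each compact open bisection $U\subset\cH$. An \emph{intermediate factor} of $\pi$ is a factor map $\rho:\cG\to\cK$ such that $\pi=\rho'\circ\rho$ for a factor map $\rho':\cK\to\cH$. We identify two intermediate factors that differ by an isomorphism of $\cK$. The following is essentially \cite[Lemma 3.5]{Ma26a}.

\begin{lemma}\label{lem:Boolean}
Suppose that $\cG$ is minimal. Then $\rho\mapsto\cB_\rho$ is a bijection from the intermediate factors of $\pi$ onto the invariant Boolean algebras containing $\cB_\pi$.
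\end{lemma}

\begin{proof}
An intermediate factor is determined by the equivariant quotient $X\to\cK^{(0)}$, since $\cK\cong\cH\ltimes\cK^{(0)}$. Hence it is determined by the invariant algebra $\cB_\rho$. Conversely, let $\cB\supset\cB_\pi$ be invariant, with Stone space $Z$. The action of $\cH$ descends to a minimal action on $Z$. Since $Z$ is infinite, it is a Cantor set. A point of $Z$ over a unit of $\cH$ with trivial isotropy has trivial isotropy and a dense orbit, so $\cK:=\cH\ltimes Z$ is effective. The equivariant surjections $X\to Z\to Y$ induce the required factor maps.
\end{proof}

Thus $\pi$ is prime exactly when there are two invariant algebras containing $\cB_\pi$, namely $\cB_\pi$ and the algebra of all clopen sets.

\subsection{Boolean pseudogroups and their alternating groups}\label{subsec:pseudogroup}

Let $X$ be a Cantor set. A partial homeomorphism of $X$ is a homeomorphism between two clopen subsets, possibly empty. Partial homeomorphisms are composed on the largest possible domain, and $f(P)$ means $f(P\cap\dom f)$. A union of partial homeomorphisms is called disjoint if both the domains and the ranges are pairwise disjoint.

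\begin{definition}\label{def:pseudogroup}
A \emph{Boolean pseudogroup} on $X$ is a set $S$ of partial homeomorphisms, closed under compositions, inverses and finite disjoint unions, such that
\[
\cB(S):=\{P\subset X\mid\id_P\in S\}
\]
is a Boolean algebra containing $X$. We call $S$ \emph{minimal} if $\cB(S)$ is infinite and every $S$-orbit in $X$ is dense.
\end{definition}

The domain and range of each $f\in S$ belong to $\cB(S)$, and so does $f(P)$ for $P\in\cB(S)$. An \emph{$S$-fiber} is a class of points of $X$ not separated by $\cB(S)$. Elements of $S$ map $S$-fibers onto $S$-fibers. By compactness, a clopen set belongs to $\cB(S)$ exactly when it is a union of $S$-fibers. An \emph{$S$-neighborhood} of a point or of a fiber is a member of $\cB(S)$ containing it.

Suppose that $S$ is minimal. If some fiber had an interior point, then all fibers would be open by density of the orbits, and $\cB(S)$ would be finite. So the fibers are closed and nowhere dense, and
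\begin{equation}\label{eq:dense}
\text{each orbit remains dense after finitely many fibers are removed.}
\end{equation}
If finitely many elements of $S$ send a point $x$ into distinct fibers, they map a sufficiently small $S$-neighborhood of $x$ onto disjoint sets. Together with \eqref{eq:dense}, this provides all the auxiliary maps chosen below. Note also that a Boolean pseudogroup containing a minimal one is minimal.

Let $P$ be clopen, and let $f_1,f_2,f_3$ be partial homeomorphisms defined on $P$ such that the sets $f_i(P)$ are disjoint. We write $c_P(f_1,f_2,f_3)$ for the homeomorphism
\[
f_1(x)\mapsto f_2(x)\mapsto f_3(x)\mapsto f_1(x)\qquad(x\in P)
\]
that fixes all other points. Its support is $\bigsqcup_if_i(P)$. For $\gamma\in\Homeo(X)$ we have
\[
\gamma\,c_P(f_1,f_2,f_3)\,\gamma^{-1}=c_P(\gamma f_1,\gamma f_2,\gamma f_3).
\]
A finite clopen partition of $P$ decomposes $c_P(f_1,f_2,f_3)$ into the product of the cycles over the pieces. We refer to this as \emph{subdividing}.

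An \emph{$S$-cycle} is a cycle $c_P(f_1,f_2,f_3)$ with $P\in\cB(S)$ and $f_i\in S$. Let $\sA(S)$ be the group generated by the $S$-cycles. It is a normal subgroup of $\sF(S):=S\cap\Homeo(X)$. For a groupoid $\cG$, the maps $\theta_U$ form a Boolean pseudogroup $S_\cG$ with $\sF(S_\cG)=\sF(\cG)$, and by definition $\sA(\cG)=\sA(S_\cG)$.

We use the following form of a classical identity for permutations, with the convention $[a,b]=aba^{-1}b^{-1}$.

\begin{lemma}\label{lem:commutator}
If the supports of $a=c_P(f_1,f_2,f_4)$ and $b=c_Q(f_1,f_3,f_5)$ meet exactly in $f_1(P\cap Q)$, then $[a,b]=c_{P\cap Q}(f_1,f_2,f_3)$.
\end{lemma}

\begin{proof}
For $x\in P\cap Q$, the five points $f_i(x)$ are distinct, and $a$ and $b$ act on them as $(1\ 2\ 4)$ and $(1\ 3\ 5)$. The commutator of these permutations is $(1\ 2\ 3)$. The remaining points of $X$ form an invariant set on which $a$ and $b$ have disjoint supports.
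\end{proof}

The next lemma recovers a minimal pseudogroup from its alternating group. Its first part adapts the proof of \cite[Proposition 5.5]{Ma26a}.

\begin{lemma}\label{lem:recover}
Let $S$ and $T$ be minimal Boolean pseudogroups on $X$.
\begin{enumerate}
\item Let $P\in\cB(T)$. If every $T$-cycle supported in $P$ permutes the $S$-fibers, then $P\in\cB(S)$.
\item If $\sA(T)\subset\sF(S)$, then $T\subset S$. In particular, a homeomorphism normalizes $\sA(S)$ if and only if it normalizes $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that an $S$-fiber $C$ contains points $x\in P$ and $x'\notin P$. Every $T$-cycle supported in $P$ fixes $x'$, and therefore preserves $C$. Let $f\in T$ send $x$ to a point of $P$ outside the $T$-fiber of $x$. By \eqref{eq:dense}, there are $g\in T$ and a $T$-neighborhood $Q$ of $x$ such that $c_Q(\id,f,g)$ is defined and supported in $P$. Hence $f(x)\in C$. Such points $f(x)$ are dense in $P$, so $P\subset C$. This is impossible, because $C$ is nowhere dense.

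(2) By (1), $\cB(T)\subset\cB(S)$. Let $f\in T$ and $x\in\dom f$. If $f$ moves the $T$-fiber of $x$, it agrees with a $T$-cycle on a $T$-neighborhood of $x$. Otherwise, choose $g\in T$ moving this fiber and write $f=(fg^{-1})g$ on such a neighborhood. In both cases $f$ agrees with an element of $\sA(T)\subset S$ on a $T$-neighborhood of $x$. By compactness, $f$ is a finite disjoint union of elements of $S$. The last assertion follows from $\sA(\gamma S\gamma^{-1})=\gamma\sA(S)\gamma^{-1}$.
\end{proof}

\section{Overgroups of alternating groups}\label{sec:overgroups}

In this section we prove Theorem~\ref{intro:general}. We first combine two pseudogroups with the same Boolean algebra. We then show how to enlarge the Boolean algebra inside a given group. The main step is Proposition~\ref{prop:independent}.

\begin{lemma}\label{lem:join}
Let $S_1$ and $S_2$ be minimal Boolean pseudogroups on $X$ with the same Boolean algebra $\cB$. Let $T$ be the Boolean pseudogroup of finite disjoint unions of compositions of elements of $S_1\cup S_2$, and put $G:=\langle\sA(S_1),\sA(S_2)\rangle$.
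\begin{enumerate}
\item Suppose that each of two triples $(f_1,f_2,f_3)$ and $(g_1,g_2,g_3)$ in $T$ sends a fiber $z$ to three distinct fibers. Then there is $\gamma\in G$ such that $\gamma f_i=g_i$ for $i=1,2,3$ on a member of $\cB$ containing $z$.
\item $G=\sA(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cB(T)=\cB$, so the three pseudogroups have the same fibers. We say that two maps agree near a fiber if they agree on a member of $\cB$ containing it. We first prove the following claim. If $f\in T$ is defined on a fiber $z$, and $E$ is a finite set of fibers different from $z$ and $f(z)$, then some $\gamma\in G$ agrees with $f$ near $z$ and with the identity near each fiber in $E$.

Suppose first that $f\in S_i$. Choose $g\in S_i$ with $g(z)\notin E\cup\{z,f(z)\}$. If $f(z)\neq z$, take $\gamma=c_Q(\id,f,g)$ for a small $Q\in\cB$ containing $z$. If $f(z)=z$, apply this case to $g$ at $z$ and to $fg^{-1}$ at $g(z)$, and compose.

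In general, $f=h_n\cdots h_1$ near $z$, with $h_j\in S_1\cup S_2$. Put $z_0:=z$ and $z_j:=h_j(z_{j-1})$. Moving the fibers of $E$ one at a time by the case just treated, we find $\delta\in G$ that is the identity near $z_0$ and $z_n$ and satisfies $z_j\notin\delta(E)$ for all $j$. Choose $\gamma_j\in G$ agreeing with $h_j$ near $z_{j-1}$ and with the identity near the fibers in $\delta(E)$. Then $\gamma:=\delta^{-1}\gamma_n\cdots\gamma_1\delta$ proves the claim.

(1) By passing through a third triple, we may assume that the six fibers $f_i(z)$ and $g_i(z)$ are distinct. By the claim, some $\gamma_i\in G$ agrees with $g_if_i^{-1}$ near $f_i(z)$, and with the identity near $f_j(z)$ and $g_j(z)$ for $j\neq i$. Take $\gamma:=\gamma_1\gamma_2\gamma_3$.

(2) Let $c_P(f_1,f_2,f_3)$ be a $T$-cycle. At each fiber in $P$, apply (1) with a triple $(g_1,g_2,g_3)$ in $S_1$. By compactness, the cycle can be subdivided into cycles that are conjugate under $G$ to $S_1$-cycles. Thus $\sA(T)\subset G$. The other inclusion is clear.
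\end{proof}

For the rest of this section we fix a group $\Gamma\subset\Homeo(X)$.

\begin{definition}
A \emph{component} of $\Gamma$ is a minimal Boolean pseudogroup $S$ such that $\sA(S)\subset\Gamma$, and no strictly larger Boolean pseudogroup $T$ satisfies $\sA(T)\subset\Gamma$.
\end{definition}

A cycle involves only finitely many elements of a pseudogroup. Hence, by Zorn's lemma, every minimal $S_0$ with $\sA(S_0)\subset\Gamma$ is contained in a component. The group $\Gamma$ permutes its components by conjugation.

\begin{lemma}\label{lem:refine}
Let $S$ be a component of $\Gamma$ and let $P\subset X$ be clopen. Suppose that for every $x\in P$ there is an $S$-cycle $c_Q(g_1,g_2,g_3)$ with $x\in Q$ such that
\[
c_{P\cap Q'}(g_1,g_2,g_3)\in\Gamma\qquad\text{for all }Q'\in\cB(S)\text{ with }Q'\subset Q.
\]
Then $P\in\cB(S)$.
\end{lemma}

\begin{proof}
Let $\cC$ be the set of clopen sets $R$ such that $c_{R\cap Q}(f_1,f_2,f_3)\in\Gamma$ whenever $Q,f_1,f_2,f_3$ define an $S$-cycle. We have $P\in\cC$. Indeed, apply Lemma~\ref{lem:join}~(1) with $S_1=S_2=S$ at the points of the compact set $P\cap Q$. It shows that $c_{P\cap Q}(f_1,f_2,f_3)$ can be subdivided into $\sA(S)$-conjugates of cycles occurring in the hypothesis. It remains to show that $\cC=\cB(S)$.

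Clearly $\cC$ contains $\cB(S)$ and is closed under complements. If $R\in\cC$ and $f\in S$, then $f(R)\in\cC$, because
\[
c_{f(R)\cap Q}(f_1,f_2,f_3)=c_{R\cap f^{-1}(Q)}(f_1f,f_2f,f_3f).
\]
Next let $R,R'\in\cC$ and let $c_Q(f_1,f_2,f_3)$ be an $S$-cycle. After subdividing, we may assume that there are $f_4,f_5\in S$, defined on $Q$, for which the five sets $f_i(Q)$ are disjoint. Lemma~\ref{lem:commutator} gives
\[
c_{R\cap R'\cap Q}(f_1,f_2,f_3)=[c_{R\cap Q}(f_1,f_2,f_4),\,c_{R'\cap Q}(f_1,f_3,f_5)]\in\Gamma.
\]
So $\cC$ is an $S$-invariant Boolean algebra. The finite disjoint unions of restrictions $f|R$, with $f\in S$ and $R\in\cC$, therefore form a Boolean pseudogroup $T\supset S$ with $\cB(T)=\cC$.

We show that every $T$-cycle $c_R(f_1,f_2,f_3)$ lies in $\Gamma$. After subdividing, we may assume that each $f_i$ belongs to $S$. Subdividing further, we find $Q\in\cB(S)$ containing $R$ and $g,h\in S$ such that $f_1,f_2,f_3,g,h$ are defined on $Q$ and the three sets $g(Q)$, $h(Q)$ and $\bigcup_if_i(Q)$ are disjoint. Since $R\in\cC$, the cycles $c_R(f_i,g,h)$, $i=1,2,3$, lie in $\Gamma$. They generate the alternating group on the five disjoint sets $f_1(R),f_2(R),f_3(R),g(R),h(R)$, and this group contains $c_R(f_1,f_2,f_3)$.

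Thus $\sA(T)\subset\Gamma$. Since $S$ is a component, $T=S$ and $\cC=\cB(S)$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $S_1$ and $S_2$ be components of $\Gamma$. If $X$ has a partition into three nonempty members of $\cB(S_1)\cap\cB(S_2)$, then $S_1=S_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:dense} and compactness, every member of $\cB(S_2)$ is a finite union of sets $P\in\cB(S_2)$ of the following kind. For some numbering $E_0,E_1,E_2$ of the three parts, $P$ lies in $E_0$, and there are $g,g'\in S_2$, defined on $P$, that map $P$ onto disjoint subsets of $E_2$. Fix such a set $P$ and put $b:=c_P(\id,g,g')$.

Let $x\in P$. Choose an $S_1$-neighborhood $Q\subset E_0$ of $x$ and $f,f'\in S_1$, defined on $Q$, that map $Q$ onto disjoint subsets of $E_1$. Let $Q'\subset Q$ belong to $\cB(S_1)$, and put $a:=c_{Q'}(\id,f,f')$. The supports of $a$ and $b$ meet exactly in $W:=P\cap Q'$. By Lemma~\ref{lem:commutator}, $\Gamma$ contains
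\[
[a,b]=c_W(\id,f,g)\qquad\text{and}\qquad[a^{-1},b]=c_W(\id,f',g).
\]
These two cycles generate the alternating group on the four sets $W$, $f(W)$, $f'(W)$ and $g(W)$. Hence $c_W(\id,f,f')\in\Gamma$, and Lemma~\ref{lem:refine} gives $P\in\cB(S_1)$.

We have proved $\cB(S_2)\subset\cB(S_1)$, and by symmetry the two algebras are equal. By Lemma~\ref{lem:join}~(2), the pseudogroup $T$ generated by $S_1$ and $S_2$ satisfies $\sA(T)\subset\Gamma$. Therefore $S_1=T=S_2$.
\end{proof}

Applying this lemma twice removes the need for a common partition.

\begin{proposition}\label{prop:independent}
Let $S_1$ and $S_2$ be components of $\Gamma$. If there are disjoint nonempty sets $P_1\in\cB(S_1)$ and $P_2\in\cB(S_2)$, then $S_1=S_2$.
\end{proposition}

\begin{proof}
The set $P_i$ contains infinitely many $S_i$-fibers. So there is a partition $\cP_i$ of $X$ into three nonempty members of $\cB(S_i)$, two of which lie in $P_i$.

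Let $c$ be an $S_1$-cycle supported in $P_1$. It is the identity on $P_2$, and hence preserves each member of $\cP_2$. Lemma~\ref{lem:three} shows that the components $S_2$ and $cS_2c^{-1}$ are equal. In particular, $c$ permutes the $S_2$-fibers. By Lemma~\ref{lem:recover}~(1), every member of $\cB(S_1)$ contained in $P_1$ belongs to $\cB(S_2)$. Thus $\cP_1\subset\cB(S_1)\cap\cB(S_2)$, and Lemma~\ref{lem:three} gives $S_1=S_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:general}]
(1) By Lemma~\ref{lem:three}, exactly one component $S$ contains $S_0$. Every $T\supset S_0$ with $\sA(T)\subset\Gamma$ lies in a component, and hence in $S$.

(2) If $\gamma(P)\cap Q=\emptyset$ for nonempty $P,Q\in\cB(S)$, then $\gamma S\gamma^{-1}=S$ by Proposition~\ref{prop:independent}. Conversely, if $\gamma$ normalizes $\sA(S)$, it preserves $\cB(S)$ by Lemma~\ref{lem:recover}~(2). We may then take any nonempty proper $P\in\cB(S)$ and $Q:=X\setminus\gamma(P)$.

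(3) By (1), $T\subset S$. The group $\sA(S)$ normalizes $T$ by Lemma~\ref{lem:recover}~(2), so $\cB(S)=\cB(T)$ by Lemma~\ref{lem:recover}~(1). Let $c$ be an $S$-cycle whose support is not $X$, and let $Q\in\cB(T)$ be the complement of its support. For $x\in X$, choose $f\in T$ with domain in $Q$ and with $x$ in its range. Then $cf=cfc^{-1}\in T$. Hence the restriction $(cf)f^{-1}$ of $c$ to the range of $f$ belongs to $T$. By compactness, $c\in T$. Such cycles generate $\sA(S)$, and so $S\subset T$ by Lemma~\ref{lem:recover}~(2).
\end{proof}

\section{Maximal subgroups arising from factor maps}\label{sec:factor}

We now prove Theorems~\ref{intro:max} and~\ref{intro:intermediate}. Theorem~\ref{intro:general} places every intermediate subgroup below the stabilizer of a partition. The remaining task, carried out in Proposition~\ref{prop:rigid}, is to compare this stabilizer with the full group of the factor.

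\begin{setting}
Throughout this section, $\pi:\cG\to\cH$ is a factor map between minimal groupoids with unit spaces $X$ and $Y$. We put
\[
S_\pi:=\{\theta_{\pi^{-1}(U)}\mid U\subset\cH\text{ is a compact open bisection}\}.
\]
We let $\widehat S_\pi$ be the set of $f\in S_\cG$ such that $\dom f\in\cB_\pi$ and $f$ maps each fiber of $\pi$ in its domain onto a fiber of $\pi$.
\end{setting}

The sets $S_\pi\subset\widehat S_\pi$ are minimal Boolean pseudogroups with Boolean algebra $\cB_\pi$, and
\[
\sA(S_\pi)=\pi^*(\sA(\cH)),\qquad\sF(S_\pi)=\pi^*(\sF(\cH)),\qquad\sF(\widehat S_\pi)=\St(\pi).
\]
We use the same notation for intermediate factors.

\begin{proposition}\label{prop:normal}
Let $\Gamma\subset\Homeo(X)$ be a group containing $\pi^*(\sA(\cH))$. Suppose that $\Gamma\subset\sF(\cG)$, or that some fiber of $\pi$ is at most countable. Then there is a unique Boolean pseudogroup $S\supset S_\pi$ such that $\sA(S)$ is a normal subgroup of $\Gamma$.
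\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma$. There is $y\in Y$ for which the compact set $\pi(\gamma(X_y))$ is at most countable. This is clear in the second case, and in the first case the set lies in the orbit of $y$. So $\gamma(X_y)$ is disjoint from some nonempty $Q\in\cB_\pi$. By compactness, $\gamma(P)\cap Q=\emptyset$ for some $P\in\cB_\pi$ containing $X_y$. Now apply Theorem~\ref{intro:general} with $S_0=S_\pi$.
\end{proof}

\begin{theorem}\label{thm:intermediate}
For every group $\Gamma$ with $\pi^*(\sA(\cH))\subset\Gamma\subset\sF(\cG)$, there is a unique intermediate factor $\rho:\cG\to\cK$ with $\rho^*(\sA(\cK))\subset\Gamma\subset\St(\rho)$.
\end{theorem}

\begin{proof}
Let $S$ be as in Proposition~\ref{prop:normal}. The algebra $\cB(S)$ is invariant and contains $\cB_\pi$. By Lemma~\ref{lem:Boolean}, it equals $\cB_\rho$ for an intermediate factor $\rho$. Every element of $S_\rho$ is a finite disjoint union of restrictions of elements of $S_\pi$ to members of $\cB_\rho$. Hence $S_\rho\subset S$ and $\rho^*(\sA(\cK))\subset\Gamma$. By Lemma~\ref{lem:recover}~(2), $\Gamma$ normalizes $S$. It therefore preserves $\cB_\rho$, which means that $\Gamma\subset\St(\rho)$.

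If $\rho'$ has the same properties, then $\sA(S_\rho)\subset\St(\rho')$, so $\cB_\rho\subset\cB_{\rho'}$ by Lemma~\ref{lem:recover}~(1). By symmetry, $\rho=\rho'$.
\end{proof}

\begin{corollary}\label{cor:prime}
Suppose that $\pi$ is prime. A group between $\pi^*(\sA(\cH))$ and $\sF(\cG)$ either lies in $\St(\pi)$ or contains $\sA(\cG)$, but not both. In particular, $\St(\pi)\cap\sA(\cG)$ is the unique maximal subgroup of $\sA(\cG)$ containing $\pi^*(\sA(\cH))$.
\end{corollary}

\begin{proof}
The only intermediate factors are $\pi$ and the identity of $\cG$.
\end{proof}

We turn to the comparison of $S_\pi$ with $\widehat S_\pi$. Let $f=\theta_U\in\widehat S_\pi$. For $x\in\dom f$, let $\kappa_f(x)\in\cH$ be the image under $\pi$ of the arrow of $U$ with source $x$. The map $\kappa_f$ is continuous, and $f(x)=\kappa_f(x)\cdot x$. A compact open bisection of $\cG$ is the preimage of one of $\cH$ exactly when it is a union of fibers of $\pi:\cG\to\cH$ \cite[Lemma 2.13]{Ma26a}. Hence
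\begin{equation}\label{eq:cocycle}
f\in S_\pi\iff\kappa_f\text{ is constant on every fiber in }\dom f.
\end{equation}
For a clopen set $R\subset X$, put
\[
\partial R:=\pi(R)\cap\pi(X\setminus R).
\]
This is the compact set of points of $Y$ whose fibers are split by $R$. It is empty exactly when $R\in\cB_\pi$. We have $\partial(X\setminus R)=\partial R$ and $\partial(R\cap R')\subset\partial R\cup\partial R'$.

\begin{lemma}\label{lem:split}
If $\widehat S_\pi\neq S_\pi$, there is a clopen set $R\notin\cB_\pi$ that splits no rigid fiber.
\end{lemma}

\begin{proof}
Take $f\in\widehat S_\pi\setminus S_\pi$. By \eqref{eq:cocycle}, there is a compact open set $U\subset\cH$ such that the clopen set $R:=\kappa_f^{-1}(U)$ is not in $\cB_\pi$. It suffices to show that $\kappa_f$ is constant on each rigid fiber $X_y\subset\dom f$.

The values of $\kappa_f$ on $X_y$ have source $y$ and a common range. So they coincide if $\cH_y$ is trivial. Otherwise $\cH_y=\{y,h\}$ and $X_y=\{x,h\cdot x\}$. If the two values were different, we would have $\kappa_f(h\cdot x)=\kappa_f(x)h$. This gives $f(h\cdot x)=f(x)$, contradicting the injectivity of $f$.
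\end{proof}

The next lemma completes the proof of Theorem~\ref{intro:intermediate}.

\begin{lemma}\label{lem:principal}
If $\cH$ is principal or $\pi$ is a covering map, then $\widehat S_\rho=S_\rho$ for every intermediate factor $\rho:\cG\to\cK$.
\end{lemma}

\begin{proof}
If $\cH$ is principal, so is $\cK$. All fibers of $\rho$ are then rigid, and we apply Lemma~\ref{lem:split} to $\rho$.

Suppose that $\pi$ is a covering map, so that $\rho$ is locally injective on $X$. Let $z\in\cK^{(0)}$. Choose disjoint clopen neighborhoods $P_1,\dots,P_n$ of the $n$ points of $\rho^{-1}(z)$, on each of which $\rho$ is injective. There is a neighborhood $Q$ of $z$ with $\rho^{-1}(Q)\subset\bigsqcup_iP_i$. Every orbit of $\cK$ meets $Q$, so every fiber has at most $n$ points. As $z$ was arbitrary, all fibers have exactly $n$ points. Hence $Q\subset\rho(P_i)$ for each $i$. Since the $P_i$ can be taken arbitrarily small, $\rho:X\to\cK^{(0)}$ is open.

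For a clopen set $R\notin\cB_\rho$, the nonempty set $\rho(R)\cap\rho(X\setminus R)$ is therefore open, and contains a unit with trivial isotropy. Thus $R$ splits a rigid fiber of $\rho$, and Lemma~\ref{lem:split} applies again.
\end{proof}

In the other direction, we construct elements of $\widehat S_\pi\setminus S_\pi$ by applying an isotropy element to only a part of a fiber. For a compact open bisection $U\subset\cH$, let $\Fix(U)$ be the closed set of fixed points of $\theta_U$. We say that $h\in\cH_y$ \emph{controls} a clopen set $R\subset X$ if
\[
\partial R\cap s(U)\subset\Fix(U)
\]
for some compact open bisection $U$ containing $h$. The inclusion persists when $U$ is shrunk. Hence the sets controlled by $h$ form a Boolean algebra. This algebra contains every $R$ with $y\notin\partial R$.

\begin{lemma}\label{lem:swap}
Suppose that $\widehat S_\pi=S_\pi$. If a nonunit $h\in\cH_y$ controls $R$ and $y\in\partial R$, then $h\cdot(X_y\cap R)=X_y\setminus R$.
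\end{lemma}

\begin{proof}
Take $U$ as above, and put $C:=\Fix(U)$, $v:=\theta_{\pi^{-1}(U)}$ and $D:=\dom v$. Replacing $R$ by $R\cap D$, we may assume that $R\subset D$ and $\partial R\subset C$. We use two observations. First, $v$ maps each fiber over $C$ onto itself. Second, if $R'\subset D$ is clopen and $\partial R'\subset C$, then $\partial(v(R'))=\theta_U(\partial R')\subset C$.

Suppose that $R\cap X_y=v(R)\cap X_y$. By compactness, there is $D'\in\cB_\pi$ with $X_y\subset D'\subset D$ and $R\cap D'=v(R)\cap D'$. Define $f$ on $D'$ to be $v$ on $D'\cap R$ and the identity on $D'\setminus R$. Since $D'\setminus R$ is disjoint from $v(R)$, we have $f\in S_\cG$. On a fiber in $D'$ over $Y\setminus C$, the map $f$ is either $v$ or the identity. A fiber in $D'$ over $C$ is mapped onto itself by $f$, because $v$ preserves its intersection with $R$. Thus $f\in\widehat S_\pi$. But $\kappa_f$ takes both values $h$ and $y$ on $X_y$, which contradicts \eqref{eq:cocycle}.

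Hence $R\cap X_y\neq v(R)\cap X_y$. The conclusion of the lemma is unchanged if $R$ is replaced by $D\setminus R$. So we may assume that $W:=R\setminus v(R)$ meets $X_y$. The sets $W$ and $v(W)$ are disjoint, and $\partial W$ and $\partial(v(W))$ lie in $C$. Let $f\in\sF(\cG)$ be the involution equal to $v$ on $W$, to $v^{-1}$ on $v(W)$ and to the identity elsewhere. It preserves each fiber over $C$. On every other fiber it equals $v$, $v^{-1}$ or the identity. Thus $f\in\widehat S_\pi$, and $\kappa_f$ is constant on $X_y$ by \eqref{eq:cocycle}.

It follows that $X_y\subset W\sqcup v(W)$ and $h=h^{-1}$. The latter gives $X_y\cap v(W)=X_y\cap(v(R)\setminus R)$. Therefore $X_y\cap W=X_y\cap R$ and $X_y\cap v(W)=X_y\setminus R$, as required.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that $\pi$ is prime. The following are equivalent.
\begin{enumerate}
\item $\St(\pi)=\pi^*(\sF(\cH))$.
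\item $\widehat S_\pi=S_\pi$.
\item Condition \textup{(R)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
The equivalence of (1) and (2) follows from Lemma~\ref{lem:recover}~(2).

(3)$\implies$(2). Rigidity of $X_y$ depends only on the orbit of $y$. So the clopen sets that split no rigid fiber form an invariant Boolean algebra containing $\cB_\pi$. By (R), it does not contain all clopen sets. By primeness it equals $\cB_\pi$, and Lemma~\ref{lem:split} gives (2).

(2)$\implies$(3). Choose a clopen set $P$ with $\partial P\neq\emptyset$. There are only countably many compact open bisections $U\subset\cH$. For each of them, the topological boundary of the closed set $\partial P\cap\Fix(U)$ in the compact space $\partial P$ is nowhere dense. By Baire's theorem, some $y\in\partial P$ lies in none of these boundaries. Then every element of $\cH_y$ controls $P$. We show that $X_y$ is rigid.

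By Lemma~\ref{lem:swap}, every nonunit element of $\cH_y$ exchanges $X_y\cap P$ and $X_y\setminus P$. A product of two such elements preserves these sets, and must be the unit. Hence $\cH_y$ has order at most two. If it is trivial, we are done.

Suppose that $\cH_y$ has order two. For each $z$ in the orbit $O$ of $y$, let $h_z$ be the nonunit element of $\cH_z$. Let $\cB$ be the Boolean algebra of clopen sets controlled by $h_z$ for all $z\in O$. It contains $\cB_\pi$. It is invariant, because the elements $h_z$ are conjugate to each other and the definition of control is compatible with conjugation by bisections.

Choose a compact open bisection $U\subset\cH\setminus Y$ containing $h_y$ with $\partial P\cap s(U)\subset\Fix(U)$, and put $P':=P\cap\pi^{-1}(s(U))$. Then $y\in\partial P'\subset\Fix(U)$. If $z\in O\cap\partial P'$, the arrow of $U$ with source $z$ is $h_z$, so $h_z$ controls $P'$. If $z\in O\setminus\partial P'$, then $h_z$ controls $P'$ automatically. Thus $P'\in\cB\setminus\cB_\pi$. By primeness, $\cB$ contains every clopen set.

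Lemma~\ref{lem:swap} now shows that $h_y$ maps every nonempty proper clopen subset of $X_y$ onto its complement. If $X_y$ had a clopen partition into nonempty sets $R_1,R_2,R_3$, the disjoint sets $h_y\cdot R_1$ and $h_y\cdot R_2$ would both contain $R_3$. So $X_y$ consists of two points, which are exchanged by $h_y$.
\end{proof}

\begin{theorem}\label{thm:max}
Suppose that $\pi$ is not an isomorphism. Let $\Delta$ and $\Gamma$ be groups with
\[
\sA(\cH)\subset\Delta\subset\sF(\cH),\qquad\sA(\cG)\subset\Gamma\subset\sF(\cG),\qquad\pi^*(\Delta)\subset\Gamma.
\]
Then $\pi^*(\Delta)$ is maximal in $\Gamma$ if and only if $\pi$ is prime, \textup{(R)} holds, and
\begin{equation}\label{eq:max}
\pi^*(\Delta)=\Gamma\cap\pi^*(\sF(\cH)),\qquad\Gamma=\pi^*(\Delta)\,\sA(\cG).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that there is a Boolean pseudogroup $S$ with $S_\pi\subsetneq S\subsetneq S_\cG$. By Lemma~\ref{lem:recover}~(2), we have $\sA(S)\not\subset\sF(S_\pi)$ and $\sA(\cG)\not\subset\sF(S)$. Hence
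\[
\pi^*(\Delta)\subsetneq\Gamma\cap\sF(S)\subsetneq\Gamma,
\]
and $\pi^*(\Delta)$ is not maximal. If $\pi$ is not prime, we can take $S=S_\rho$ for a proper intermediate factor $\rho$. If $\pi$ is prime and (R) fails, we can take $S=\widehat S_\pi$ by Proposition~\ref{prop:rigid}.

We may therefore assume that $\pi$ is prime and (R) holds. Since $\sA(\cG)\not\subset\pi^*(\sF(\cH))$, we have
\[
\pi^*(\Delta)\subset\Gamma\cap\pi^*(\sF(\cH))\subsetneq\Gamma,\qquad
\pi^*(\Delta)\subsetneq\pi^*(\Delta)\,\sA(\cG)\subset\Gamma.
\]
So maximality implies \eqref{eq:max}. Conversely, by Corollary~\ref{cor:prime} and Proposition~\ref{prop:rigid}, a group between $\pi^*(\Delta)$ and $\Gamma$ either lies in $\pi^*(\sF(\cH))$ or contains $\sA(\cG)$. Under \eqref{eq:max}, it equals $\pi^*(\Delta)$ or $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:max}]
If $\pi$ is an isomorphism, it is not prime and neither subgroup is proper. Otherwise we apply Theorem~\ref{thm:max}. For $(\Delta,\Gamma)=(\sF(\cH),\sF(\cG))$, condition \eqref{eq:max} says that $\bar\pi$ is surjective. For $(\Delta,\Gamma)=(\sA(\cH),\sA(\cG))$, it says that $\bar\pi$ is injective.
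\end{proof}

\section{Examples}\label{sec:examples}

We apply Theorem~\ref{intro:max} to coverings and to a family of factor maps with Cantor fibers. We then show that neither (R) nor the hypothesis of Proposition~\ref{prop:normal} can be omitted. Below, $\cH_2$ denotes the SFT groupoid of the full shift $\{0,1\}^\N$. The group $\sF(\cH_2)=\sD(\cH_2)$ is Thompson's finitely generated simple group $V$ \cite[Remark 6.3]{Ma15}.

\subsection{Covering maps of arbitrary degree}

Let $p$ be a prime number, and let $\xi:\cH\to\Z/p$ be a continuous homomorphism whose skew product $\cG:=\cH\times_\xi\Z/p$ is minimal. The covering $\pi:\cG\to\cH$ is prime \cite[Lemma 3.3]{Ma26a}. By Corollary~\ref{cor:prime} and Lemma~\ref{lem:principal}, the group generated by $\pi^*(\sA(\cH))$ and any element of $\sF(\cG)\setminus\pi^*(\sF(\cH))$ contains $\sA(\cG)$. This answers the question in \cite[Remark 3.17]{Ma26a} affirmatively.

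For a double covering of minimal $\Z$ actions, $\pi^*(\sD(\cH))$ is never maximal in $\sD(\cG)$ \cite[Proposition 4.3]{Ma26a}. In odd degree the opposite happens.

\begin{proposition}\label{prop:odd}
Let $\pi:\cG\to\cH$ be a prime covering map of odd degree $d$. Suppose that both groupoids come from minimal $\Z$ actions, or that both are irreducible SFT groupoids. Then $\pi^*(\sD(\cH))$ is maximal in $\sD(\cG)$.
\end{proposition}

\begin{proof}
For a groupoid $\cK$ of either kind, $H_1(\cK)$ is torsion-free, and there is an exact sequence
\[
0\longrightarrow H_0(\cK,\Z/2)\longrightarrow H_1(\sF(\cK))\longrightarrow H_1(\cK)\longrightarrow0
\]
compatible with pullback by factor maps; see \cite[Remark 3.16, Sections 4.1 and 4.3]{Ma26a}. Since $\pi$ is a local homeomorphism, it also induces a pushforward on chains. Pullback followed by pushforward is multiplication by $d$. Hence pullback is injective on $H_0(\cH,\Z/2)$ and on $H_1(\cH)$. It follows that $\bar\pi=H_1(\pi^*)$ is injective, and Theorem~\ref{intro:max}~(2) applies.
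\end{proof}

\subsection{Prime factor maps with Cantor fibers}

The following construction is a groupoid version of the $[T,T^{-1}]$ transformation of ergodic theory \cite{Ka}.

\begin{theorem}\label{thm:V}
There are continuum many pairwise nonisomorphic finitely generated simple groups that have a maximal subgroup isomorphic to $V$.
\end{theorem}

\begin{proof}
Let $0<\alpha<1$ be irrational and let $(\Omega,T)$ be the corresponding Sturmian system. Thus $\Omega$ is the circle $\mathbb R/\Z$ with the points of $\Z\alpha$ doubled, and $T$ is rotation by $\alpha$.

We first recall why the translates of a nonempty proper clopen set $B\subset\Omega$ separate points. The set $B$ is a finite union of arcs, and the set $E\subset\Z\alpha$ of its endpoints is finite and nonempty. So the translates of $B$ separate each doubled pair. Suppose that they fail to separate two points whose circle coordinates differ by $\delta\neq0$. Then $B$ and its rotation by $\delta$ agree on a dense set, so $E+\delta=E$. This makes $\delta$ a nonzero element of finite order in $\Z\alpha$, which is impossible.

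Put $Y:=\{0,1\}^\N$ and $X:=Y\times\Omega$. For a finite word $\mu$, let $\ell(\mu)$ be the number of ones minus the number of zeros. Let $\cH_2$ act on $X$ by lifting each prefix replacement $\nu w\mapsto\mu w$ to
\[
(\nu w,\omega)\longmapsto(\mu w,T^{\ell(\mu)-\ell(\nu)}\omega).
\]
Put $\cG_\alpha:=\cH_2\ltimes X$, with factor map $\pi:\cG_\alpha\to\cH_2$. Every word can be extended to a word with any prescribed value of $\ell$. Hence $\cG_\alpha$ is minimal. It has units with trivial isotropy, and so it is effective. The replacements $\mu w\mapsto\mu01w$ and $\mu w\mapsto\mu10w$ map any set $\mu Y\times B$ onto two disjoint subsets of itself. Every clopen subset of $X$ is a finite disjoint union of such sets, so $\cG_\alpha$ is purely infinite.

An invariant Boolean algebra strictly containing $\cB_\pi$ contains a set $\mu Y\times B$ with $B\neq\emptyset,\Omega$. By extending $\mu$ and then deleting the extended prefix, we see that it contains $Y\times T^n(B)$ for every $n\in\Z$. It therefore separates the points of $X$. Thus $\pi$ is prime. Condition (R) holds because all fibers are infinite, and $\bar\pi$ is injective because its domain is trivial. By Theorem~\ref{intro:max}~(2), $\pi^*(V)$ is maximal in the simple group $\sD(\cG_\alpha)$. This group is generated by $\pi^*(V)$ and one more element, and so it is finitely generated.

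Finally, consider the element $f:(w,\omega)\mapsto(1w,T\omega)$ of $S_{\cG_\alpha}$ and the clopen set $P:=Y\times[0,\alpha)$. Every forward orbit of $f$ visits $P$ with frequency $\alpha$. A groupoid has only countably many pairs consisting of a compact open bisection and a clopen set of units. So each isomorphism class of groupoids contains $\cG_\alpha$ for at most countably many $\alpha$. Theorem~\ref{thm:known}~(3) completes the proof.
\end{proof}

\subsection{Almost one-to-one factors and isotropy}

The first example shows that (R) does not follow from the other conditions in Theorem~\ref{intro:max}. The extra elements of $\St(\pi)$ in it resemble those in the finite germ extensions of \cite{BHM}.

\begin{example}\label{ex:SFT}
Let $p$ be a prime number. Consider the graph with vertex set $\Z/p$ that has, for each vertex $j$, an edge labelled $0$ from $j+1$ to $j$ and an edge labelled $1$ from $0$ to $j$. Its adjacency matrix is irreducible and is not a permutation matrix. Let $\cG$ be its SFT groupoid. Every vertex receives exactly one edge with each label. Hence a finite path is uniquely determined by its terminal vertex and its label, both of which can be prescribed. Prefix replacements of labels therefore lift uniquely to paths, and reading labels defines a factor map $\pi:\cG\to\cH_2$.

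A sequence with infinitely many ones has a unique lift, because all edges labelled $1$ start at $0$. The other sequences form the orbit of $0^\infty$. Each of them has $p$ lifts, which are permuted cyclically by its isotropy group $\Z$. Thus (R) fails. If an intermediate factor identifies two points of such a fiber, it collapses that fiber, since $p$ is prime, and then it collapses all fibers. So $\pi$ is prime. By Theorem~\ref{intro:max}, the group $\pi^*(V)$ is maximal neither in $\sF(\cG)$ nor in $\sD(\cG)$.

By Theorem~\ref{thm:known}~(4), $H_0(\cG)$ has generators $e_j$, $j\in\Z/p$, with relations $e_j=e_{j-1}$ for $j\neq0$ and $e_0=e_{-1}+\sum_je_j$. Hence $H_0(\cG)\cong\Z/p$ and $H_1(\cG)=0$. For odd $p$ both full groups are perfect, so $H_1(\pi^*)$ is an isomorphism. For $p=2$, the map $\pi$ is at most two-to-one and $H_1(\pi^*)$ is injective. In particular, principality cannot simply be deleted from \cite[Theorem A]{Ma26a}.
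\end{example}

The second kind of rigid fiber is also needed in (R).

\begin{example}
Let $\alpha$ be irrational, and let the infinite dihedral group act on $\mathbb R/\Z$ by $t\mapsto t+\alpha$ and $t\mapsto-t$. Form a Cantor set $Y$ by doubling the points of $\Z\alpha$, and form $X$ by also doubling those of $\frac12+\Z\alpha$. The action lifts to minimal topologically free actions on both spaces. The map $X\to Y$ induces a factor map of the transformation groupoids. Its nontrivial fibers have two points and lie over a single orbit, so it is prime. The isotropy group of $\frac12$ is generated by $t\mapsto-t$, which exchanges the two points over $\frac12$. Thus (R) holds, although the map is one-to-one over every unit with trivial isotropy.
\end{example}

\subsection{A free product}

We show that Proposition~\ref{prop:normal} fails for arbitrary subgroups of $\Homeo(X)$ when no countable fiber is assumed.

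\begin{proposition}\label{prop:free}
There are a factor map $\pi:\cG\to\cH$ between minimal principal groupoids and a homeomorphism $t$ of $X=\cG^{(0)}$ such that $\Gamma:=\langle\pi^*(\sA(\cH)),t\rangle$ is the free product of $\pi^*(\sA(\cH))$ and $\langle t\rangle\cong\Z$. There is no Boolean pseudogroup $S\supset S_\pi$ for which $\sA(S)$ is a normal subgroup of $\Gamma$.
\end{proposition}

\begin{proof}
We choose finite groups $K_1,K_2,\dots$ inductively, and put $L_n:=K_1\times\dots\times K_n$ and $F_n:=L_n*\langle t\rangle$, where $t$ has infinite order. A \emph{chain} in $F_n$ is a sequence $g_1,\dots,g_m$ such that $g_{i+1}\in L_nt^{\pm1}L_ng_i$ and the cosets $L_ng_i$ are distinct. We construct compact metrizable totally disconnected $F_n$-spaces $X_n$ and continuous $L_n$-equivariant maps $\varphi_n:X_n\to L_n$ such that
\begin{equation}\label{eq:chain}
x\mapsto(\varphi_n(g_ix))_{i=1}^m\ \text{ maps $X_n$ onto $L_n^m$ for every chain in $F_n$.}
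\end{equation}

Let $L_0$ be trivial and let $X_0$ be a point. Given $X_n$, choose a partition $\cP_n$ of $X_n$ into nonempty clopen sets and a group $K_{n+1}$ of order at least $\#\cP_n+2$. Let $X_{n+1}$ be the compact space of triples $(u,k,b)$ of maps from $F_{n+1}$ to $X_n$, $L_{n+1}$ and $\{0,1\}$, respectively, that satisfy the following for all $g\in F_{n+1}$.
\begin{itemize}
\item[(a)] $u(fg)=fu(g)$ for $f\in F_n$, and $k(lg)=lk(g)$ for $l\in L_{n+1}$.
\item[(b)] The $L_n$-coordinate of $k(g)$ is $\varphi_n(u(g))$.
\item[(c)] $u(L_{n+1}g)$ meets every member of $\cP_n$.
\end{itemize}
The group $F_{n+1}$ acts by right translation of the argument. Put $\varphi_{n+1}(u,k,b):=k(1)$ and $p_n(u,k,b):=u(1)$. The map $p_n:X_{n+1}\to X_n$ is $F_n$-equivariant.

We have $F_{n+1}=L_{n+1}*_{L_n}F_n$. So the cosets $L_{n+1}g$ and $F_ng$ are the vertices of a tree whose edges are the cosets $L_ng$ \cite[Section I.4]{Se}. By (a), $k$ is specified by one value on each vertex of the first kind, and $u$ by one value on each vertex of the second kind. Condition (b) is one equation for each edge.

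Let $\mathcal T$ be a finite subtree in which each vertex $L_{n+1}g$ has degree at most two. We claim that any choice of values on $\mathcal T$ satisfying (b) on its edges extends to a point of $X_{n+1}$. We choose the other values by moving outwards from $\mathcal T$. At a new vertex $L_{n+1}g$, choose $k$ to satisfy (b) on the incoming edge. Each vertex $L_{n+1}g$ has $\#K_{n+1}$ neighbors, and at least $\#\cP_n$ of them are still unassigned when we leave it. For such a neighbor $F_ng'$, with $g'\in L_{n+1}g$, we can satisfy (b) and make $u(L_ng')$ any prescribed $L_n$-orbit, because $\varphi_n$ maps each orbit onto $L_n$. Hence (c) can be arranged. This proves the claim. In particular, $p_n$ is surjective.

To verify \eqref{eq:chain} for $n+1$, let $g_1,\dots,g_m$ be a chain in $F_{n+1}$ and put $v_i:=L_{n+1}g_i$. For $i<m$, choose $a_i\in v_i$ with $t^{\pm1}a_i\in v_{i+1}$, and put $w_i:=F_na_i$. The walk $v_1,w_1,v_2,\dots,v_m$ spans a subtree $\mathcal T$. The $v_i$ are distinct, so each has degree at most two in $\mathcal T$. If $w_{i+1}\neq w_i$, the walk cannot return to $w_i$, since it would have to pass through $v_{i+1}$ again. So a vertex $w$ equals $w_i$ for an interval of indices $i$. Its edges in $\mathcal T$ are distinct cosets $v_i\cap w$, and consecutive ones contain $a_i$ and $t^{\pm1}a_i$. Up to right translation, they are represented by a chain in $F_n$. Now prescribe the values $k(g_i)$ arbitrarily. By \eqref{eq:chain} for $n$, we can choose $u$ on each $w$ so that (b) holds on $\mathcal T$. The claim then gives \eqref{eq:chain} for $n+1$.

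Let $X$ be the inverse limit of the $X_n$. The partitions $\cP_n$ can be chosen so fine that their pullbacks form a basis of $X$. Put $L:=\bigcup_nL_n$ and $Y:=\prod_nK_n$. The group $L*\langle t\rangle$ acts on $X$, and $L$ acts minimally by (c). By (b), the maps $\varphi_n$ define an $L$-equivariant map $X\to Y$. So $X$ is a Cantor set on which $L$ acts freely. Let $\pi:\cG\to\cH$ be the induced factor map $X\rtimes L\to Y\rtimes L$, and put $A:=\pi^*(\sA(\cH))$.

An element of $A*\langle t\rangle$ outside $A$ is conjugate to a word
\[
w=a_mt^{e_m}\cdots a_1t^{e_1},\qquad m\geq1,\quad a_i\in A,\quad e_i=\pm1,
\]
in which $a_i\neq1$ whenever $i<m$ and $e_{i+1}=-e_i$. Choose $n\geq1$ and $y_i,l_i\in L_n$ such that $a_i$ acts as $l_i$ over the cylinder of $Y$ given by $y_i$, and $l_i\neq1$ if $a_i\neq1$. The elements $g_1:=t^{e_1}$ and $g_{i+1}:=t^{e_{i+1}}l_ig_i$ form a chain, and $f:=l_mg_m\neq1$. By \eqref{eq:chain}, some $x\in X_n$ has $\varphi_n(g_ix)=y_i$ for all $i$. By changing its unconstrained coordinate $b$, we may assume that $fx\neq x$. For a lift $\tilde x\in X$ of $x$, we get $w\tilde x=f\tilde x\neq\tilde x$. Hence $\Gamma=A*\langle t\rangle$.

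Finally, let $S\supset S_\pi$ satisfy $\sA(S)\subset\Gamma$. By subdividing, $\sA(S)$ is generated by $S$-cycles whose supports miss a nonempty member of $\cB_\pi$. Each of them commutes with a nontrivial element of the free factor $A$, and so belongs to $A$. Thus $\sA(S)=A$, which is not normal in $\Gamma$.
\end{proof}

\section{Maximal subgroups arising from subgroupoids}\label{sec:subgroupoid}

Theorem~\ref{intro:general} also applies to the second construction of \cite{Ma26a}. For prime subgroupoids of SFT groupoids, the next statement corresponds to the generation theorem of \cite{Ma26c}.

\begin{corollary}\label{cor:subgroupoid}
Let $\cG$ be a minimal open subgroupoid of $\cH$ with the same unit space, and let $\Gamma$ be a group with $\sA(\cG)\subset\Gamma\subset\sF(\cH)$. There is a unique open subgroupoid $\cK$ between $\cG$ and $\cH$ such that $\sA(\cK)$ is a normal subgroup of $\Gamma$. Moreover, $\Gamma$ normalizes $S_\cK$.
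\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:normal} to the identity map of $\cG$. By Lemma~\ref{lem:recover}~(2), the resulting pseudogroup $S$ lies in $S_\cH$ and is normalized by $\Gamma$. Since $\cB(S)$ contains all clopen sets, $S=S_\cK$, where $\cK$ is the union of the bisections $U\subset\cH$ with $\theta_U\in S$.
\end{proof}

Matui treats $\cG\rtimes\Z/p$ for actions that are free on the unit space. In general, the property that matters is simplicity of the acting group.

\begin{theorem}\label{thm:semidirect}
Let a nontrivial countable group $\Lambda$ act on a minimal groupoid $\cG$. Suppose that $\cH:=\cG\rtimes\Lambda$ is effective, and is almost finite or purely infinite. Put $N:=\sF(\cG)\rtimes\Lambda\subset\sF(\cH)$.
\begin{enumerate}
\item $N\cap\sD(\cH)$ is maximal in $\sD(\cH)$ if and only if $\Lambda$ is simple.
\item $N$ is maximal in $\sF(\cH)$ if and only if $\Lambda$ is simple and $N$ maps onto $H_1(\sF(\cH))$.
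\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega:\cH\to\Lambda$ be the projection, whose kernel is $\cG$. Suppose that an intermediate open subgroupoid $\cK$ meets $\omega^{-1}(a)$, and let $\omega(h)=a$. By minimality, there are $g\in\cG$ and $k\in\cK\cap\omega^{-1}(a)$ with $r(g)=s(h)$ and $s(g)=s(k)$. Then $hgk^{-1}\in\cG$, so $h\in\cK$. The intermediate open subgroupoids are therefore the groupoids $\cH_K:=\omega^{-1}(K)$ for subgroups $K\subset\Lambda$.

The group $N$ consists of the elements $\theta_U\in\sF(\cH)$ for which $\omega$ is constant on $U$. If this constant is $a$, then $U\cH_KU^{-1}=\cH_{aKa^{-1}}$. Conversely, suppose that $\theta_U\in\sF(\cH)$ normalizes $S_\cG$. Then $\omega$ takes equal values on arrows of $U$ whose sources lie in the same $\cG$-orbit. By continuity and minimality, $\theta_U\in N$.

Put $M:=N\cap\sD(\cH)$. It contains $\sA(\cG)$, and its image in $\Lambda$ contains $[\Lambda,\Lambda]$. Corollary~\ref{cor:subgroupoid} assigns a subgroup $K\subset\Lambda$ to every group between $M$ and $\sF(\cH)$. It assigns the trivial subgroup to $M$ and $N$. Since $\sA(\cH)=\sD(\cH)$, it assigns $\Lambda$ to $\sD(\cH)$ and $\sF(\cH)$. In particular, $\sD(\cH)\not\subset N$.

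If $K$ is a nontrivial proper normal subgroup of $\Lambda$, then $K$ is assigned to $M\sA(\cH_K)$ and to $N\sA(\cH_K)$. So $M$ is not maximal in $\sD(\cH)$, and $N$ is not maximal in $\sF(\cH)$.

Suppose that $\Lambda$ is simple, and let $M\subset\Gamma\subset\sF(\cH)$. The subgroup assigned to $\Gamma$ is normalized by $[\Lambda,\Lambda]$. Since $\Lambda$ is perfect or of prime order, this subgroup is trivial or equal to $\Lambda$. Hence $\Gamma\subset N$ or $\sD(\cH)\subset\Gamma$. It follows that $M$ is maximal in $\sD(\cH)$, and that $N$ is maximal in $\sF(\cH)$ exactly when $N\sD(\cH)=\sF(\cH)$.
\end{proof}

\end{document}
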